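# A Rounding Proof of the Optimal-Equilibrium Theorem for Two-player Game Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Littman, Ravi, Talwar and Zinkevich showed that optimal subgame perfect equilibria of a two-player game tree can be found in polynomial time, even when they require randomization. Their proof tracks the geometry of whole sets of equilibrium payoffs up the tree. We give a simpler proof based on one observation: with two players, the equilibrium conditions can be written purely as comparisons between payoffs of the same player. Rounding the values of an equilibrium in an order-preserving way therefore gives the values of another equilibrium. This fact yields both the shape of the payoff sets and an exact dynamic program on a finite grid, with the original running time.

## 1 Introduction

Backward induction finds one equilibrium of a game tree, but when payoffs are tied it may miss the best one. Littman et al. (2006) showed how to compute all equilibrium payoffs of a two-player tree, and an optimal equilibrium, in at most cubic time. This paper gives a short, self-contained proof of their theorem.

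### 1.1 Problem Definition

We keep the notation of Littman et al. A game is a rooted tree with $n$ nodes. Each leaf $i$ carries a payoff vector $R(i)\in\mathbb R^2$. At any other node $i$, Player $T(i)\in\{1,2\}$ picks a member of the set $A(i)$ of children. There are no chance moves and no hidden information.

We write $n_x$ for the number of distinct leaf payoffs of Player $x$. Arithmetic operations and comparisons have unit cost. Figure 1 is our running example.

```
node 1 (Player 1) --- (2,4)
   |
node 2 (Player 2) --- (3,1)
   |
node 3 (Player 1) --- (1,0)
   |
node 4 (Player 2) --- (3,2)
   |
 (0,2)
```

Figure 1: Each mover either exits to the right or continues downward.

### 1.2 Equilibria

A *joint strategy* $\pi$ gives each non-leaf node $i$ a probability distribution $\pi(i)$ on $A(i)$. Its *values* are $V^\pi(i)=R(i)$ at the leaves and

$$V^\pi(i)=\sum_{j\in A(i)}\pi(i)_j\,V^\pi(j) \tag{1}$$

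elsewhere. We call $\pi$ a (subgame perfect) *equilibrium* if, at every non-leaf node $i$,

$$V^\pi(i)_{T(i)}\ \ge\ V^\pi(j)_{T(i)}\qquad\text{for all } j\in A(i). \tag{2}$$

An equilibrium always exists: work upward from the leaves and let each mover take a best child.

### 1.3 Optimal Equilibria

An equilibrium is *optimal* for an objective if its value $v$ at the root maximizes that objective among all equilibria. The four objectives of Littman et al. are

1. **social optimum**, $v_1+v_2$;
2. **fairest**, $\min(v_1,v_2)$;
3. **single maximum**, $\max(v_1,v_2)$;
4. **best for Player $y$**, $v_y$.

They also mention the product $v_1v_2$.

### 1.4 Challenges

Randomization cannot be ignored. The deterministic equilibria in Figure 1 have values $(3,1)$ and $(3,2)$. Suppose instead that Player 2 tosses a fair coin at node 4, for a value of $(3/2,2)$. Both players then continue at nodes 3 and 2, and Player 1 exits at node 1. The result, $(2,4)$, has a larger sum than either deterministic value.

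An algorithm thus faces a continuum of possible values at each node. Littman et al. handle it with a merge operation on subsets of the plane. They show that merging preserves unions of grid points, horizontal segments, vertical segments and rectangles. This takes a case analysis over pairs of such pieces (their Lemma 2, whose cases are left to the reader) and a distributive law (their Lemma 3). They then implement the merge on a binary version of the tree, with one array for each kind of piece.

We instead modify one equilibrium at a time. The shape of the payoff sets follows with no induction on sets and no analysis of pairs of pieces. The algorithm then needs only one array of points per node, and it works on the tree as given.

### 1.5 Related Work

The theorem, the payoff sets, the grid cells, and the plan of a bottom-up pass followed by a top-down pass are all due to Littman et al. (2006). Our membership test is a pointwise form of their merge, and we use their device of keeping the extreme points on each grid line. The cubic bound is also recorded by Shoham and Leyton-Brown (2008, Theorem 5.1.6). Our contribution is the argument through Lemmas 3 and 4, which we have not found in the literature.

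For deterministic equilibria, only leaf payoffs can occur, and the recursion is elementary; see, for example, Seven (2026, Theorem 3.1). Chen et al. (2020) show that randomization adds nothing in two-player zero-sum trees and give examples in which it matters.

Passing a system of comparisons through a nondecreasing map is an old trick, familiar from the zero-one principle for sorting networks (Knuth 1973, Section 5.3.4). Kearns et al. (2001) use two-pass dynamic programming over a grid to approximate equilibria of tree-structured graphical games. None of these results is needed below.

## 2 The Optimal-Equilibrium Algorithm

The *utility profile set* $U(i)$ is the set of values at $i$ of the equilibria of the subgame rooted at $i$.

A *gap* of Player $x$ is an open interval between two consecutive leaf payoffs of that player in the whole game. A *cell* is a product $I_1\times I_2$ in which each $I_x$ is either a single leaf payoff of Player $x$ or the closure of a gap of Player $x$.

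Let $G$ be the set of centers of cells. It is the product grid whose coordinates are the leaf payoffs and the midpoints of the gaps. So $|G|<4n_1n_2$, and $G$ contains every corner of every cell. Any value $v$ is an average of leaf payoff vectors, so it lies in a smallest cell $C(v)$.

**Theorem 1** (Littman et al. 2006).

*(a) Every $U(i)$ is a union of cells.*

*(b) The cells contained in $U(i)$ can be listed, for all nodes $i$, in total time $O(nn_1n_2)$, which is $O(n^3)$.*

*(c) Within the same time, one can construct an equilibrium with any prescribed value in $U(\mathrm{root})$, and an optimal equilibrium for any of the objectives in Section 1.3.*

The first step is to remove the probabilities from the definition of equilibrium.

**Definition 2.** A labeling $V$ of the nodes by points of $\mathbb R^2$ is **valid** if $V(i)=R(i)$ at every leaf, and every other node $i$, with mover $x$ and opponent $y$, has children $a$ and $b$ (possibly equal) such that

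$$V(j)_x\le V(i)_x=V(a)_x=V(b)_x\qquad\text{for all } j\in A(i), \tag{3}$$

$$V(a)_y\le V(i)_y\le V(b)_y. \tag{4}$$

**Lemma 3.** *A labeling is valid if and only if it equals $V^\pi$ for some equilibrium $\pi$.*

*Proof.* Let $\pi$ be an equilibrium. By (1) and (2), every child of $i$ played with positive probability gives the mover exactly $V^\pi(i)_x$. Among these children, let $a$ be the worst and $b$ the best for the opponent. Then (3) and (4) hold.

Conversely, (3) and (4) give $V(i)=(1-\lambda)V(a)+\lambda V(b)$ for some $\lambda\in[0,1]$. Let $\pi(i)$ play $b$ with probability $\lambda$ and $a$ otherwise. Then $V$ satisfies the recursion (1), so $V=V^\pi$, and (3) gives (2). ∎

Now choose a *target* in the closure of each gap. Let $f_x:\mathbb R\to\mathbb R$ send each gap of Player $x$ to its target and fix all other numbers. We call the map $f(v)=(f_1(v_1),f_2(v_2))$ a **rounding**.

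**Lemma 4.** *If $V$ is a valid labeling of a subgame and $f$ is a rounding, then $f\circ V$ is valid.*

*Proof.* The map $f$ fixes the leaf labels. Conditions (3) and (4) consist of equalities and weak inequalities between numbers belonging to the same player. Since $f_1$ and $f_2$ are nondecreasing, these still hold, with the same $a$ and $b$. ∎

**Proof of Theorem 1(a).** Let $v\in U(i)$ and $w\in C(v)$. For each player $x$, either $w_x=v_x$ is a leaf payoff, or $v_x$ lies in a gap whose closure contains $w_x$. So some rounding sends $v$ to $w$, and Lemmas 3 and 4 give $w\in U(i)$. Hence $U(i)$ is the union of the cells $C(v)$ for $v\in U(i)$. ∎

**Proof of Theorem 1(b).** By the argument just given, a cell lies in $U(i)$ exactly when its center does. So it suffices to compute the finite, nonempty sets

$$W(i)=U(i)\cap G.$$

The rounding whose targets are the midpoints fixes $G$ and moves every value into $G$. By Lemmas 3 and 4, $W(i)$ is therefore the set of labels of $i$ in those valid labelings of its subgame that *use only points of $G$*.

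At a leaf, $W(i)=\{R(i)\}$. At any other node, the subtrees of different children can be labeled independently. So a point $v\in G$ belongs to $W(i)$ exactly when labels $V(j)\in W(j)$ can be chosen for the children so that (3) and (4) hold with $V(i)=v$.

With $x$ the mover and $y$ the opponent, call a point $s$ *below* $v$ if $s_x=v_x$ and $s_y\le v_y$. Define *above* in the same way, with $s_y\ge v_y$. The labels can then be chosen exactly when both of these tests succeed:

- **(T1)** For every child $j$, the set $W(j)$ has a point $s$ with $s_x\le v_x$.
- **(T2)** Either $v\in W(a)$ for some child $a$, or there are children $a\ne b$ such that $W(a)$ has a point below $v$ and $W(b)$ has a point above $v$.

Indeed, (T2) supplies the labels of $a$ and $b$, its first alternative being the case $a=b$, and (T1) supplies the labels of the other children.

It remains to count operations. Building $G$ by inserting the payoffs into sorted lists of distinct values takes $O(n(n_1+n_2))$ time. Store each $W(j)$ as a Boolean array indexed by $G$. In one scan of this array, record a point with least $x$-coordinate, and the lowest and highest points on each grid line $s_x=\text{constant}$.

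Each question that the tests ask about a single child now takes constant time. To find $a\ne b$, list the candidates for each role and try the first two entries of each list. Testing one point $v$ thus takes $O(|A(i)|)$ time, and a successful test returns $a$, $b$ and the children's labels. Summing over all points and nodes gives $O(n|G|)=O(nn_1n_2)$. ∎

**Proof of Theorem 1(c).** Label the root with any point of $W(\mathrm{root})$. Repeat the tests for that point to label its children, and continue downward. This produces a valid labeling, which Lemma 3 turns into an equilibrium. For an arbitrary $w\in U(\mathrm{root})$, first build the labeling for the center of $C(w)$, and then apply a rounding that sends this center to $w$.

Each objective in Section 1.3 attains its maximum over a cell at a corner: the first four are nondecreasing in both payoffs, and the product is linear in each payoff separately. By (a), $U(\mathrm{root})$ is a union of cells, and their corners lie in $W(\mathrm{root})$. So a best point of $W(\mathrm{root})$ is optimal in $U(\mathrm{root})$. ∎

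Algorithm 1 collects the steps. Each probability it outputs is $0$, $1$, or a ratio of differences of grid coordinates. Rational payoffs therefore give exact probabilities of polynomial bit length.

**Algorithm 1** gridNash

```
for each node i, children first:
    if i is a leaf:  W(i) <- {R(i)}
    else:            W(i) <- {v in G : v passes (T1) and (T2) at i}
V(root) <- a best point of W(root)
for each non-leaf node i, parents first:
    repeat the tests for v = V(i) to get a, b and the children's labels
    pi(i) <- a mixture of a and b with mean label V(i)
return pi
```

## 3 A Worked Example

For the game in Figure 1, the grid $G$ has $7\times7$ points. The upward pass finds the cells that make up the sets in Table 1.

| node $i$ | $U(i)$ |
|---|---|
| 4 | $[0,3]\times\{2\}$ |
| 3 | $([1,3]\times\{2\})\cup(\{1\}\times[0,2])$ |
| 2 | $([1,3]\times\{1,2\})\cup(\{1\}\times[1,2])$ |
| 1 | $([2,3]\times\{1,2\})\cup(\{2\}\times[1,4])$ |

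Table 1: Utility profile sets for the running example.

The set $U(2)$ contains all four corners of the cell $[2,3]\times[1,2]$, but not its center. This is why $G$ includes midpoints.

The social optimum is $(2,4)$. The downward pass exits at the root and gives node 2 a label that is worst for Player 1, say $(1,2)$. Nodes 3 and 4 inherit this label, so Player 2 chooses $(3,2)$ at node 4 with probability $1/3$. This is the equilibrium obtained from the one in Section 1.4 by rounding $3/2$ down to $1$.

## 4 Conclusion

In a two-player game tree, a player who randomizes holds her own value fixed, so only one coordinate is being averaged. In one dimension, being an average of some numbers just means lying between them, and rounding preserves that. The rest of the proof is dynamic programming on a finite set.

This also shows where the argument stops. With three players, the first may mix between $(0,0,1)$ and $(0,1,0)$ to obtain $(0,\frac12,\frac12)$. Rounding up gives $(0,1,1)$, which is infeasible. A chance move between $(0,1)$ and $(1,0)$ breaks the argument in the same way.
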